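\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\hat p}

\title[A Short Proof of the Frank--Jiang Theorem]{A Short Proof of the Frank--Jiang Theorem on $k$-Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Jiang determined which $k$-chains on $\binom{d+2}{2}$ vertices are counterexamples to Hendrickson's global rigidity conjecture in $\R^d$. We give a short proof of their theorem. Local and redundant rigidity are read off from a single identity for stresses, and global rigidity fails because an explicit map has degree zero. The only result we quote from rigidity theory is the rank criterion of Asimow and Roth.
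\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A \emph{framework} $G(p)$ is a graph $G=(V,E)$ together with a point $p_x\in\R^d$ for each vertex $x$. We write $v=|V|$. Two frameworks on $G$ are \emph{equivalent} if corresponding edges have equal lengths, and \emph{congruent} if they differ by an isometry of $\R^d$. We call $G(p)$ \emph{globally rigid} if every equivalent framework is congruent to it, and \emph{locally rigid} if this is true of the equivalent frameworks near it.

The realization $p$ is \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$. A graph is \emph{generically locally rigid} (GLR) or \emph{generically globally rigid} (GGR) if its generic frameworks have the corresponding property. It is \emph{generically redundantly rigid} (GRR) if it is GLR and stays so when any one edge is deleted.

The \emph{rigidity matrix} of $G(p)$ is the Jacobian at $p$ of the map $p\mapsto(\frac12|p_x-p_y|^2)_{xy\in E}$. It has one row for each edge.

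\begin{theorem}[Asimow and Roth \cite{ar}]\label{thm:ar}
If $p$ is generic and $v\ge d+1$, the rigidity matrix has rank at most $vd-\binom{d+1}{2}$, with equality exactly when $G(p)$ is locally rigid.
\end{theorem}

A \emph{stress} is a linear dependency among the rows. Explicitly, it is a vector $\omega\in\R^E$ with $\sum_{y\sim x}\omega_{xy}(p_y-p_x)=0$ at every vertex $x$, where $\sim$ denotes adjacency. Call an edge \emph{stressed} if some stress is non-zero on it. Deleting a row preserves the rank exactly when that row occurs in a dependency. Hence a GLR graph with $v\ge d+1$ is GRR if and only if, in a generic framework, every edge is stressed.

We also need a standard fact about the degree of a map.

\begin{theorem}[{see \cite[\S4]{bt}}]\label{thm:deg}
Let $\Phi\colon\R^n\to\R^n$ be smooth and proper, meaning that preimages of bounded sets are bounded. If $\Phi$ is not surjective, then every regular value has an even number of preimages.
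\end{theorem}

Hendrickson \cite{he} proved that a GGR graph with $v\ge d+2$ is GRR and vertex $(d+1)$-connected, and he conjectured the converse. Following \cite{fj}, a graph that meets both conditions without being GGR is called \emph{generically partially rigid} (GPR). The first examples were complete bipartite graphs found by Connelly \cite{cn}. Frank and Jiang \cite{fj} then characterized the GPR $k$-chains with $\binom{d+2}{2}$ vertices. Tanigawa \cite{ta} used their rigidity lemma to settle their conjecture on larger chains. Sun and Ye \cite{sy} generalized a second construction in \cite{fj}, by graph attachments, which we do not treat here.

The proof in \cite{fj} is the only one we know of the characterization. It starts from Connelly's theorem and from the formula of Bolker and Roth \cite{br} for the stresses of a complete bipartite graph. It then shows, by induction and an analysis of auxiliary chains, that the edges missing from the chain can be deleted without loss of rigidity. Finally it determines the whole stress space by inclusion--exclusion over a cover by $3$-chains. We use neither of the two quoted results and none of these steps. Instead we exhibit a basis for the row space of the rigidity matrix, and we decide directly whether each edge is stressed.

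Several ingredients have earlier sources. The identity in Lemma~\ref{lem:stress} and the product stresses of Section~\ref{sec:grr} go back to Bolker and Roth \cite{br}. Using $d+1$ affinely independent points to force a stress to vanish is a device of \cite{fj}, and adding vertices one at a time is familiar from the bipartite rigidity of Kalai, Nevo and Novik \cite{knn}. Proposition~\ref{prop:ggr} is essentially Connelly's result, and finding a second realization by parity is the method of \cite{he,cn,ght}; we contribute only a short version in explicit coordinates. The deformation used there is the one in Ivory's theorem on confocal quadrics (see \cite{it}), and to first order it is Whiteley's quadric flex \cite{wh}.

Section~\ref{sec:main} states the theorem and deals with connectivity and global rigidity. Section~\ref{sec:glr} proves local rigidity. Section~\ref{sec:grr} treats redundant rigidity and completes the proof, and Section~\ref{sec:further} notes what else the argument gives.

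\section{Main Result for $k$-Chains}\label{sec:main}

Let $A_1,\dots,A_k$ be disjoint sets, called \emph{layers}, of positive sizes $a_1,\dots,a_k$. The \emph{$k$-chain} $C_{a_1,\dots,a_k}$ is the graph on their union in which two vertices are adjacent exactly when they lie in consecutive layers. It is bipartite, with the odd layers forming one class and the even layers the other. We call $A_2,\dots,A_{k-1}$ the \emph{inner} layers.

\begin{theorem}[{Frank and Jiang \cite[Theorem 8]{fj}}]\label{thm:main}
Let $k\ge4$ and $a_1+\dots+a_k=\binom{d+2}{2}$. Then $C_{a_1,\dots,a_k}$ is GPR in $\R^d$ if and only if the following all hold:
\begin{enumerate}
\item $a_i\ge d+1$ for $2\le i\le k-1$;
\item $a_2\ge d+2$ and $a_{k-1}\ge d+2$;
\item no two consecutive layers both have size $d+1$.
\end{enumerate}
\end{theorem}

From now on $v=\binom{d+2}{2}$, the realization $p$ is generic, and $C$ is a $k$-chain with $k\ge4$ and $v$ vertices. For $z\in\R^d$, let $\hat z\in\R^{d+1}$ be the column vector obtained by appending a $1$ to $z$.

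\begin{remark}
We use two properties of $p$.
\begin{itemize}
\item[(A)] Any $d+1$ of the vectors $\hp_x$ form a basis of $\R^{d+1}$.
\item[(B)] The $v$ matrices $\hp_x\hp_x^T$ form a basis of the symmetric matrices of order $d+1$. Dually, no non-zero polynomial of degree at most $2$ vanishes at all the points $p_x$.
\end{itemize}
Each property says that certain determinants are non-zero. These are integer polynomials in $p$, so it is enough that they do not vanish identically. For (A) this is clear. For (B) it holds because the matrices $\hat z\hat z^T$ span the symmetric matrices: a symmetric $M$ with $\hat z^TM\hat z=0$ for all $z$ is zero.
\end{remark}

\begin{proposition}\label{prop:conn}
The chain $C$ is $(d+1)$-connected if and only if condition \textup{(1)} holds.
\end{proposition}

\begin{proof}
Deleting an inner layer separates $A_1$ from $A_k$, so (1) is necessary. If (1) holds, deleting at most $d$ vertices leaves every inner layer non-empty. There are at least two inner layers, so what remains of them is connected, and each remaining vertex of $A_1\cup A_k$ has a neighbor there.
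\end{proof}

\begin{proposition}\label{prop:ggr}
Let $G$ be a bipartite graph on $\binom{d+2}{2}$ vertices whose classes $X$ and $Y$ each have at least $d+1$ vertices. Then no generic framework $G(p)$ is globally rigid.
\end{proposition}

\begin{proof}
Consider triples $(S,t,c)$, where $S$ is a symmetric $d\times d$ matrix, $t\in\R^d$ and $c\in\R$. They form a vector space of dimension $v$. To each triple assign a realization $q$ and a vector $\Phi\in\R^V$ by
\begin{align*}
q_x&=e^{S}(p_x+t), & \Phi_x&=|q_x|^2-|p_x|^2+c && (x\in X),\\
q_y&=e^{-S}p_y, & \Phi_y&=|q_y|^2-|p_y|^2-2t\cdot p_y-c && (y\in Y).
\end{align*}
Since $q_x\cdot q_y=(p_x+t)\cdot p_y$, we have
\begin{equation}\label{eq:phi}
\Phi_x+\Phi_y=|q_x-q_y|^2-|p_x-p_y|^2\qquad(x\in X,\ y\in Y).\tag{$*$}
\end{equation}
Thus every zero of $\Phi$ gives a framework equivalent to $G(p)$. The origin is one such zero.

The map $\Phi$ is not surjective, since \eqref{eq:phi} bounds $\Phi_x+\Phi_y$ from below. To see that it is proper, take a set of triples on which $\Phi$ is bounded. By \eqref{eq:phi} and the triangle inequality, all distances between points of $q$ are bounded. In particular, so are $e^S(p_x-p_{x'})$ for $x,x'\in X$ and $e^{-S}(p_y-p_{y'})$ for $y,y'\in Y$. By (A), both $e^S$ and $e^{-S}$ are bounded, and hence so is the symmetric matrix $S$. It follows in turn that $q_y$, $q_x$, $t$ and $c$ are bounded.

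The derivative of $\Phi$ at the origin sends $(S,t,c)$ to the vector with entries $Q(p_x)$ on $X$ and $-Q(p_y)$ on $Y$, where $Q(z)=2z^TSz+2t\cdot z+c$. By (B), this derivative is invertible. If the origin were the only zero of $\Phi$, then $0$ would be a regular value with one preimage, contrary to Theorem~\ref{thm:deg}. So $\Phi$ has a zero $(S,t,c)\neq0$.

Suppose that an isometry carries $p$ to the corresponding $q$. It agrees with $e^{-S}$ at the points $p_y$, hence everywhere by (A). A positive definite orthogonal matrix is the identity, so $S=0$ and $q=p$. Then $t=0$ and $c=\Phi_x=0$, a contradiction.
\end{proof}

\section{Proof of Generic Local Rigidity}\label{sec:glr}

The next lemma removes the point $p_x$ from the equilibrium equation at $x$.

\begin{lemma}\label{lem:stress}
Let $G$ be a bipartite graph on $\binom{d+2}{2}$ vertices. A vector $\omega\in\R^E$ is a stress of the generic framework $G(p)$ if and only if
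\begin{equation}\label{eq:stress}
\sum_{y\sim x}\omega_{xy}\,\hp_y=0\qquad\text{for every }x\in V.\tag{$**$}
\end{equation}
\end{lemma}

\begin{proof}
Put $s_x=\sum_{y\sim x}\omega_{xy}$. Equilibrium at $x$ means that $\sum_{y\sim x}\omega_{xy}\hp_y=s_x\hp_x$. If \eqref{eq:stress} holds, its last coordinate gives $s_x=0$, so $\omega$ is a stress. Conversely, let $\omega$ be a stress and let $X,Y$ be the classes. Grouping the middle sum below first by $x$ and then by $y$ gives
\[
\sum_{x\in X}s_x\,\hp_x\hp_x^T
=\sum_{\substack{x\in X,\ y\in Y\\ x\sim y}}\omega_{xy}\,\hp_x\hp_y^T
=\sum_{y\in Y}s_y\,\hp_y\hp_y^T .
\]
By (B), $s$ vanishes at every vertex, and \eqref{eq:stress} follows.
\end{proof}

\begin{lemma}\label{lem:glr}
If condition \textup{(1)} holds, then $C$ is GLR.
\end{lemma}

\begin{proof}
Choose $B\subseteq A_2$ with $|B|=d+1$, and list the vertices in the order
\[
B,\quad A_1,\quad A_3,\quad A_2\setminus B,\quad A_4,\ \dots,\ A_k .
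\]
By (1), each vertex outside $B$ has at least $d+1$ earlier neighbors. Let each such vertex select $d+1$ edges to earlier vertices. The number of selected edges is
\[
(d+1)(v-d-1)=vd+\binom{d+2}{2}-(d+1)^2=vd-\binom{d+1}{2}.
\]
Suppose that a non-zero stress $\omega$ is supported on them, and let $x$ be the last vertex that meets its support. Every edge of the support at $x$ was selected by $x$. So \eqref{eq:stress} is a non-trivial relation among at most $d+1$ of the vectors $\hp_y$, contradicting (A). The selected rows are therefore independent, and Theorem~\ref{thm:ar} applies.
\end{proof}

\section{Proof of Generic Redundant Rigidity}\label{sec:grr}

\begin{lemma}\label{lem:grr}
Assume condition \textup{(1)}. Then $C$ is GRR if and only if conditions \textup{(2)} and \textup{(3)} hold.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glr}, we need only decide whether every edge is stressed.

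[$\Rightarrow$] If (2) fails, a vertex of $A_1$ or $A_k$ has degree $d+1$. By \eqref{eq:stress} and (A), none of its edges is stressed.

If (3) fails, say $a_i=a_{i+1}=d+1$, take any stress $\omega$ and put
\[
M_0=0,\qquad M_j=\sum_{x\in A_j}\sum_{y\in A_{j+1}}\omega_{xy}\,\hp_x\hp_y^T\quad(1\le j\le k-1).
\]
Transpose \eqref{eq:stress}, multiply on the left by $\hp_x$, and sum over $x\in A_j$. The result is $M_{j-1}^T+M_j=0$, so every $M_j$ is zero. By (A), the layers $A_i$ and $A_{i+1}$ each give a basis of $\R^{d+1}$, so the matrices $\hp_x\hp_y^T$ occurring in $M_i$ are linearly independent. Hence no edge between these two layers is stressed.

[$\Leftarrow$] By (1)--(3), every edge has an end in an inner layer $A_j$ with $a_j\ge d+2$. Since $k\ge4$, one of the layers next to $A_j$ is also inner, so $a_{j-1}+a_{j+1}\ge d+2$. The edge therefore lies in a complete bipartite subgraph with classes $U\subseteq A_j$ and $W\subseteq A_{j-1}\cup A_{j+1}$, each of size $d+2$. By (A), there are relations
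\[
\sum_{x\in U}\lambda_x\hp_x=0,\qquad\sum_{y\in W}\mu_y\hp_y=0
\]
with all coefficients non-zero. Set $\omega_{xy}=\lambda_x\mu_y$ on this subgraph and $\omega=0$ elsewhere. Then \eqref{eq:stress} holds, so the edge is stressed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:conn} and Lemma~\ref{lem:grr}, $C$ is $(d+1)$-connected and GRR exactly when (1)--(3) hold. In that case its two classes contain $A_2$ and $A_3$ respectively, so each has at least $d+1$ vertices. By Proposition~\ref{prop:ggr}, $C$ is then not GGR.
\end{proof}

\section{Further Exploration}\label{sec:further}

Apart from the appeal to Theorem~\ref{thm:ar}, genericity entered only through (A) and (B). So for a chain satisfying (1)--(3), \emph{every} realization in general position that lies on no quadric fails to be globally rigid, although its rigidity matrix has rank $vd-\binom{d+1}{2}$ even after any one row is deleted.

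Proposition~\ref{prop:ggr} can also be deduced from Lemma~\ref{lem:stress} at the price of a much deeper theorem. The lemma forces every stress matrix to have zero diagonal, and hence nullity at least $2d+2$, which rules out generic global rigidity by the criterion of Gortler, Healy and Thurston \cite{ght}. Connelly, Gortler and Theran \cite{cgt} note this route for complete bipartite graphs.

Finally, the sufficiency argument is not special to chains. It shows that a $(d+1)$-connected bipartite graph on $\binom{d+2}{2}$ vertices is GPR whenever every edge lies in a $K_{d+2,d+2}$ and the vertices can be ordered so that each one after the first $d+1$ has at least $d+1$ earlier neighbors. This includes Connelly's graphs $K_{a,b}$ with $a,b\ge d+2$ and $a+b=\binom{d+2}{2}$. It does not answer the broader question, raised in \cite{fj}, of exactly which bipartite graphs are GPR.

\end{document}
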